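\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks]{hyperref}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\title{Alice Strings and the Massless Photon on the Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Villain formulation of four-dimensional lattice gauge theory for every group $U(1)^r\rtimes\Gamma$ with $\Gamma$ finite, in which twist vortices (Alice strings) and magnetic monopoles are both dynamical. It has exact hypercubic symmetry and is reflection positive. We prove that the theory is in a Coulomb phase when both of its couplings are weak. Wilson loops of arbitrary electric charge obey a perimeter law, a dressed field strength is close in distribution to the Maxwell field uniformly in the length scale, and the transfer matrix has no gap in the gauge-invariant sector. For $O(2)$ this establishes the stability of the Coulomb phase against twist vortices, which had been seen in simulations and proposed on the basis of non-invertible symmetries. The proof also covers the standard Wilson action for $O(2)$.
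\end{abstract}

\tableofcontents

\section{Introduction}

Lattice gauge theory can produce a massless particle without any tuning of parameters. In the language of generalized symmetries~\cite{GKSW} the photon is the Goldstone boson of a 1-form symmetry, and such a symmetry is expected to reappear at long distances after a small explicit breaking~\cite{HastingsWen}. For compact $U(1)$ gauge theory in four dimensions, the stability of the Coulomb phase against monopoles is a theorem. It is due to Guth~\cite{Guth} and Fr\"ohlich and Spencer~\cite{FS}; see King~\cite{King} for the Wilson action. The weak coupling phase of finite gauge groups is also under rigorous control~\cite{Cao,AdhikariCao}.

\smallskip
In this paper we treat the non-abelian groups that combine these two cases. The simplest is $O(2)=U(1)\rtimes\ZZ_2$, which describes electrodynamics with gauged charge conjugation~\cite{Kiskis,Schwarz}. Together with $U(1)^{N-1}\rtimes S_N$, it is a basic example of a gauge theory with non-invertible symmetries~\cite{NTU,Heidenreich,AGR}. Besides monopoles, these theories contain twist vortices, which are strings around which the photon undergoes a monodromy.

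\smallskip
Jacobson~\cite{Jacobson} extended the modified Villain formalism~\cite{SG,GLSS} to $O(2)$, and showed that the higher-group and non-invertible symmetries are exact on the lattice when monopoles and vortices are forbidden. He also proposed a phase diagram in which the Coulomb phase survives when both are dynamical. Earlier, Striet and Bais~\cite{SB} had found numerically a phase of the Wilson theory in which neither defect condenses. We know of no proof of this stability, or of a massless phase for any gauge group whose components act non-trivially on the photon.

\smallskip
The abelian proofs do not carry over. A twist vortex has an action proportional to its area, but it reverses the sign of the photon across a three-volume, and its statistical weight contains a non-local determinant. The correlation inequalities of the abelian theory do not apply to the sum over vortices. Moreover, a charged $O(2)$ Wilson loop vanishes identically whenever its total linking number with the vortices is odd.

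\smallskip
We prove the existence of the Coulomb phase for all groups $U(1)^r\rtimes\Gamma$, where $\Gamma$ is finite and may be non-abelian. Our Villain action contains that of Ref.~\cite{Jacobson} as its vortex-free limit. Unlike the action given there for dynamical vortices, it keeps all lattice reflections, and reflection positivity then shows that the vortices are dilute at every scale. We remove them by a quasi-local rule, which ungauges $\Gamma$ outside a sparse set of holes. An exact rewriting of the sum over electric flux turns the monopoles into further holes. What remains is to route a classical flux around the holes at a small cost in energy.

\smallskip
Several of our tools have precedents. Smoothing an integer-valued Gaussian field by splitting its covariance is used in Ref.~\cite{BPR}. Comparisons with Bernoulli-diluted abelian models appear in Refs.~\cite{DG,DvEG}, and in a recent preprint on confinement in three-dimensional $U(1)$ gauge theory~\cite{Tomar}. Writing the Wilson weight as a mixture of Villain weights follows Refs.~\cite{AHPS,Tomar}. The sorting of defects by scale comes from the theory of error correction~\cite{Gacs,DRS,BH}, which was used to dress lattice observables in Ref.~\cite{Cong}.

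\smallskip
Section~\ref{sec:model} defines the theory and states the results. Section~\ref{sec:flux} gives two-sided bounds in a fixed vortex background, and Section~\ref{sec:ungauge} describes the typical backgrounds. We prove the perimeter law in Section~\ref{sec:wilson} and masslessness in Section~\ref{sec:photon}. Section~\ref{sec:phases} returns to the $O(2)$ phase diagram, and Section~\ref{sec:summary} lists what remains open. The Appendices contain the treatment of the Wilson action and the proofs of the estimates quoted in Section~\ref{sec:ungauge}.

\section{Villain Formulation with Dynamical Twist Vortices}
\label{sec:model}

We work on the torus $(\ZZ/L\ZZ)^4$ with $L$ even and directions $0,1,2,3$. Distances between sites are measured in the sup norm, and a \emph{box} is a ball in this norm. The \emph{root} of a cell is its lowest corner, and a \emph{cube} is a 3-cell. A cell \emph{lies in} a set of sites if all of its corners belong to the set, and \emph{touches} the set if at least one does. We identify chains with cochains using the $\ell^2$ inner product, so that $\partial=d^{T}$ and $\Delta=d\partial+\partial d$.

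\smallskip
Let $M\subset\RR^r$ be a lattice of rank $r\ge1$ with dual $M^*$. Let $\Gamma$ be a finite group acting orthogonally on $\RR^r$ and preserving $M$. The gauge group is
\begin{equation}
G=T\rtimes\Gamma\,,\qquad T=\RR^r/2\pi M\,,\qquad (a,c)(a',c')=(a+ca',cc')\,.
\end{equation}
Each link carries $U_{xy}=(a_{xy},c_{xy})=U_{yx}^{-1}$. If we number the corners of a plaquette cyclically from its root, its holonomy is $U_p=((d_ca)_p,c_p)$, where $c_p=c_{01}c_{12}c_{23}c_{30}$ and
\begin{equation}\label{eq:dc}
(d_ca)_p=a_{01}+c_{01}a_{12}+c_{01}c_{12}a_{23}+c_{01}c_{12}c_{23}a_{30}\,.
\end{equation}
We call $p$ \emph{flat} if $c_p=1$ and \emph{twisted} otherwise. The twisted plaquettes are those pierced by a vortex.

\smallskip
The Villain weight with unit mean on $T$ is
\begin{equation}\label{eq:K}
K_b(\phi)=\mathrm{vol}(T)\Big(\frac b{2\pi}\Big)^{r/2}\sum_{n\in M}e^{-\frac b2|\phi-2\pi n|^2}=\sum_{m\in M^*}e^{-\frac{|m|^2}{2b}+im\cdot\phi}\,.
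\end{equation}
We integrate $\prod_pw(U_p)$ against normalized Haar measure, with
\begin{equation}\label{eq:w}
w(\phi,g)=\begin{cases}\int\nu(db)\,K_b(\phi)\,,&g=1\,,\\ e^{-\kappa}\,,&g\neq1\,.\end{cases}
\end{equation}
Here $\kappa$ is the vortex tension and $\nu$ is a probability measure on $(0,\infty)$. The Villain theory is the case in which $\nu$ is concentrated at a single value $\beta$. We allow a general $\nu$ in order to include the $O(2)$ Wilson action. Undoing the integral in Eq.~\eqref{eq:w} and the first sum in Eq.~\eqref{eq:K} places variables $b_p$ and $n_p$ on each flat plaquette. Given $U$, they are independent from one plaquette to another. The field strength is
\begin{equation}
F_p=(d_ca)_p-2\pi n_p\in\RR^r\,.
\end{equation}
It is invariant under $T$ gauge transformations, and transforms at the root of $p$ under $\Gamma$.

\subsection{Lattice Symmetries and the Flat Limit}

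The weight $w$ is a class function with $w(U)=w(U^{-1})$. The choice of root and orientation therefore drops out, and the measure has the full hypercubic symmetry. It is also reflection positive about hyperplanes of sites: once the variables in the reflection planes are fixed, the two halves of the torus are independent mirror images of each other.

\smallskip
For $O(2)$ we take $M=\ZZ$ and $\Gamma=\{\pm1\}$. On flat plaquettes, Eq.~\eqref{eq:dc} is the twisted differential of Ref.~\cite{Jacobson}. Setting $\kappa=\infty$ and imposing $d_cn=0$ gives the modified Villain theory of that paper, with its Lagrange multipliers integrated out. We keep $\kappa$ finite and put no constraint on $n$.

\smallskip
On a twisted plaquette $d_ca$ is not invariant under $T$. Ref.~\cite{Jacobson} cancels its variation with a charged scalar $\varphi$ on the sites of the vortex. Since $\int\frac{d\varphi}{2\pi}K_\beta(d_ca-\varphi)=1$, Eq.~\eqref{eq:w} amounts to giving each twisted plaquette its own charge-2 scalar, with no hopping term. This is the change that restores the lattice reflections.

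\subsection{The Coulomb Phase}
\label{sec:results}

Fix a constant $C_0$. For $0<\epsilon\le1/50$, we say that the coupling is \emph{$\epsilon$-weak} if there is a $\beta$ such that
\begin{equation}\label{eq:weak}
\beta\ge\epsilon^{-2}\,,\qquad e^{-\kappa}\le\epsilon\,,\qquad \nu\big(|b-\beta|>\epsilon\beta\big)\le\epsilon\,,\qquad \int\nu(db)K_b(0)\le C_0\beta^{r/2}\,.
\end{equation}
For the Villain action this holds, with a fixed $C_0$, throughout a quadrant $\beta\ge\beta_0(\epsilon)$, $\kappa\ge\kappa_0(\epsilon)$. Appendix~\ref{app:wilson} shows the same for the $O(2)$ Wilson action. Below, $C$ denotes constants that depend only on $G$ (with its metric) and $C_0$. The symbol $o(1)$ denotes a quantity that tends to zero with $\epsilon$, uniformly in everything except $G$ and $C_0$.

\smallskip
Each charge $\lambda\in M^*$ defines an irreducible representation with basis $|\mu\rangle$, $\mu\in\Gamma\lambda$, and action $(a,g)|\mu\rangle=e^{i(g\mu)\cdot a}|g\mu\rangle$. If a loop $\gamma$ has holonomy $(a_\gamma,c_\gamma)$, the corresponding Wilson loop is
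\begin{equation}\label{eq:W}
W_\lambda(\gamma)=\sum_{\mu\in\Gamma\lambda,\ c_\gamma\mu=\mu}e^{i\mu\cdot a_\gamma}\,.
\end{equation}
For $O(2)$ this gives all of the two-dimensional representations.

\smallskip
On $\ZZ^4$ let $\Pi=d\Delta^{-1}\partial$, acting on square-summable 2-cochains. This orthogonal projector is the covariance of the lattice Maxwell field strength. Since $\Delta$ has no $\ell^2$ kernel, the cochains $da$ with $a$ finitely supported are dense in the range of $\Pi$. Likewise, the chains $\partial y$ with $y$ finitely supported are dense in the range of $1-\Pi$. The Coulomb energy of a loop is $\mathcal E(\gamma)=(\gamma,\Delta^{-1}\gamma)$. For a rectangle $\mathcal E(\gamma)\le C|\gamma|$, because the Green function decays as $|x|^{-2}$ and is summable along a line.

\smallskip
An \emph{infinite-volume state} is any subsequential limit as $L\to\infty$. Since $w$ is bounded above and away from zero, local marginals have densities bounded uniformly in $L$. The expectations of all bounded local functions therefore converge along the subsequence. Reflection positivity gives a Hilbert space generated by the gauge-invariant local functions of $U$ in the half-space $x_0\ge0$~\cite{OS}. Translation by one step in time is a self-adjoint contraction $\cT$, and we write $\cT^2=e^{-2H}$.

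\medskip\noindent
\textbf{Theorem.} \emph{There is an $\epsilon_0>0$, depending only on $G$ and $C_0$, such that the following hold at $\epsilon$-weak coupling with $\epsilon\le\epsilon_0$.}
\begin{itemize}
\item \underline{Perimeter law}: \emph{There is a finite $\tau$, depending on the couplings, such that in every infinite-volume state, for all $\lambda$ and $\gamma$,}
\begin{equation}\label{eq:main1}
\langle W_\lambda(\gamma)\rangle\ge\exp\Big(-\tau|\gamma|-\frac{C|\lambda|^2}{\beta}\,\mathcal E(\gamma)\Big)\,.
\end{equation}
\item \underline{Maxwell law}: \emph{The dressed field strength $F^\flat$ of Eq.~\eqref{eq:dressed} satisfies, for every finitely supported $\RR^r$-valued 2-cochain $h$,}
\begin{equation}\label{eq:main2}
\limsup_{L\to\infty}\Big|\big\langle e^{i\sqrt\beta F^\flat(h)}\big\rangle-e^{-\frac12\|\Pi h\|^2}\Big|\le o(1)\,\|h\|^2\,.
\end{equation}
\item \underline{No gap}: \emph{In every infinite-volume state, $H$ has spectrum in the open interval $(0,m)$ for every $m>0$.}
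\end{itemize}
The error in Eq.~\eqref{eq:main2} does not depend on the size of the support of $h$. The last statement concerns excitations of strictly positive energy, so it cannot be accounted for by degenerate vacua.

\section{Electric Flux in a Fixed Vortex Background}
\label{sec:flux}

In this section $c$ and $b$ are fixed and arbitrary. We regard $d_c$ as a map from links to flat plaquettes, with transpose $\partial_c$. The lattice of conserved electric fluxes and their weight are
\begin{equation}
\cL=\{m:\ m_p\in M^*,\ \partial_cm=0\}\,,\qquad \rho(m)=\exp\Big(-\sum_{p\text{ flat}}\frac{|m_p|^2}{2b_p}\Big)\,.
\end{equation}
Inserting $e^{ih_p\cdot F_p}$ in the first sum of Eq.~\eqref{eq:K} replaces $|m|^2$ by $|m-h_p|^2$ in the second. Integrating over $a$ and using $\cL=-\cL$, we find
\begin{equation}\label{eq:Phi}
\Phi(h)\equiv\langle e^{i(h,F)}\rangle_{c,b}=\frac{Z(h)}{Z(0)}\,,\qquad Z(h)=\sum_{m\in\cL}\rho(m+h)\,.
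\end{equation}
In the same way, for an $M^*$-valued current $j$,
\begin{equation}\label{eq:current}
\langle e^{i(j,a)}\rangle_{c,b}=\begin{cases}\Phi(S)&\text{if $j=\partial_cS$ for some $M^*$-valued $S$}\,,\\0&\text{otherwise}\,.\end{cases}
\end{equation}
In particular, every term of Eq.~\eqref{eq:W} has a non-negative expectation in every background.

\subsection{Upper Bound}

Use the inner product $\sum_px_p\cdot x'_p/b_p$ to split $h=h_\parallel+h_\perp$ relative to the span of $\cL$. Then $Z(h)=\rho(h_\perp)Z(h_\parallel)$. A periodized Gaussian has positive Fourier coefficients, so $Z(h_\parallel)\le Z(0)$. For any real 1-cochain $\alpha$, the vector with entries $b_p(d_c\alpha)_p$ is orthogonal to $\cL$. Testing $h_\perp$ against it gives the usual spin-wave bound,
\begin{equation}\label{eq:upper}
\Phi(h)\le\exp\Big(-(h,d_c\alpha)+\frac12\sum_{p\text{ flat}}b_p|(d_c\alpha)_p|^2\Big)\,.
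\end{equation}

\subsection{Lower Bound}

A plaquette is \emph{good} if it is flat and $|b_p-\beta|\le\epsilon\beta$, and \emph{bad} otherwise. A cube is good if its six faces are good. On such a cube $c$ can be gauged to $1$ by a transformation that is trivial at the root. We define $\partial_c$ on the cube as the ordinary boundary in that gauge, transformed back.

\smallskip
Write $B$ for the resulting map from $\RR^r$-valued chains on good cubes to chains on plaquettes. It sends $M^*$-valued chains into $\cL$. Each cube has six faces and each plaquette belongs to four cubes, so $\|B\|^2\le24$.

\smallskip
Given a set $\omega$ of \emph{marked} cubes, define
\begin{equation}\label{eq:D}
\cD_\omega(h)=\inf\big\{\|x\|^2:\ x=h+m+By\,,\ m\in\cL\,,\ y|_\omega=0\,,\ x=0\text{ on bad plaquettes}\big\}\,,
\end{equation}
with $\inf\emptyset=\infty$. This is the energy of a flux that may spread continuously through the unmarked good cubes. We claim that
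\begin{equation}\label{eq:lower}
\Phi(h)\ge\EE_\omega\exp\Big(-\frac{\cD_\omega(h)}{2\beta'}\Big)\,,\qquad\beta'=(1-25\epsilon)\beta\,,
\end{equation}
where the cubes are marked \emph{independently}, with a probability $\delta_1=o(1)$ that does not depend on $c$ or $b$. The marks account for the entire effect of flux quantization, that is, of the monopoles.

\smallskip
To prove Eq.~\eqref{eq:lower}, put $s=1/\epsilon\le\epsilon\beta$ and $A=\mathrm{diag}(b)-sBB^T$. This matrix is positive definite and does not mix good and bad plaquettes. On the good ones, $A\ge\beta'$. Covariances add under convolution, so
\begin{equation}
\rho(x)\propto\int d\xi\;e^{-\|\xi\|^2/2s}\,e^{-\frac12(x+B\xi,\,A^{-1}(x+B\xi))}\,,
\end{equation}
with one variable $\xi_q\in\RR^r$ for each good cube $q$. The function $\Theta(x)=\sum_{m\in\cL}e^{-\frac12(m+x,A^{-1}(m+x))}$ is $\cL$-periodic. We can therefore fold each $\xi_q$ onto $\RR^r/M^*$:
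\begin{equation}
Z(h)\propto\int d\xi\,\prod_qv(\xi_q)\;\Theta(h+B\xi)\,,\qquad v(\xi)=\sum_{k\in M^*}e^{-|\xi-k|^2/2s}\,.
\end{equation}
By Poisson summation, $\delta_1\equiv1-v_{\min}/v_{\max}$ tends to zero as $s\to\infty$. Write $v=v_{\min}+u$, where $u\ge0$ is even, and expand the product. This gives
\begin{equation}
\Phi(h)=\sum_\omega\pi(\omega)\frac{Z_\omega(h)}{Z_\omega(0)}\,,\qquad Z_\omega(h)=\int d\xi\prod_{q\in\omega}u(\xi_q)\;\Theta(h+B\xi)\,,
\end{equation}
where $\pi(\omega)\propto v_{\min}^{-|\omega|}Z_\omega(0)$ is a probability measure on sets of good cubes.

\smallskip
The function $Z_\omega$ is $\cL$-periodic. Translating $\xi$ shows that it is also invariant under $h\to h+By$ whenever $y|_\omega=0$. Averaging over $(m,\xi)\to(-m,-\xi)$ and using $\cosh\ge1$ gives $Z_\omega(x)\ge e^{-\frac12(x,A^{-1}x)}Z_\omega(0)$. Hence
\begin{equation}
Z_\omega(h)/Z_\omega(0)\ge e^{-\cD_\omega(h)/2\beta'}\,.
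\end{equation}
Finally, $\pi$ can be sampled in two steps. First draw $\xi$ with density proportional to $\prod_qv(\xi_q)\,\Theta(B\xi)$. Then put each $q$ in $\omega$ independently, with probability $u(\xi_q)/v(\xi_q)\le\delta_1$. Since $\cD_\omega$ increases with $\omega$, raising these probabilities to $\delta_1$ can only lower the bound. This proves Eq.~\eqref{eq:lower}.

\section{Ungauging $\Gamma$ in a Dilute Vortex Gas}
\label{sec:ungauge}

We now let $c$ and $b$ fluctuate. We mark every cube of the torus with probability $\delta_1$, independently of everything else, and write $\PP$ and $\EE$ for the joint law. Let $E$ be the set of roots of bad plaquettes and marked cubes. In Appendix~\ref{app:chess} we use reflection positivity to show that, for large $L$ and every set of sites $X$,
\begin{equation}\label{eq:sparse}
\PP(X\subset E)\le\delta^{|X|}\,,\qquad\delta=o(1)\,.
\end{equation}
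We will not need any decay of correlations between vortices.

\subsection{Holes}

Put $\ell_n=30^n$ and $E_0=E$, and define
\begin{equation}\label{eq:levels}
E_{n+1}=\{x\in E_n:\ \ell_n<|x-y|\le10\ell_n\text{ for some }y\in E_n\}\,.
\end{equation}
A site of $E_n\setminus E_{n+1}$ has \emph{level} $n$, and its \emph{hole} is the box of radius $2\ell_n$ around it. High levels are very rare (Appendix~\ref{app:holes}):
\begin{equation}\label{eq:tail}
\PP(x\in E_n)\le(C\delta)^{2^n}\,.
\end{equation}
Let $n_*$ be the first $n$ with $\ell_n>L/1000$, and let $\cG$ be the event that $E_{n_*}$ is empty. Since $2^{n_*}$ grows as a power of $L$, we have $\PP(\cG)\to1$ as $L\to\infty$.

\smallskip
On $\cG$, let $D$ be the union of all holes. Its \emph{clusters} are its connected components, where sites at distance $1$ count as adjacent. No cell touches two clusters. We show in Appendix~\ref{app:holes} that a cluster $K$ whose highest level is $n$ is contained in a box $Q_K$ of radius $5\ell_n$, centered on a site of $K\cap E_n$. These boxes may overlap each other. We measure their presence near a site $z$ by
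\begin{equation}\label{eq:theta}
\vartheta(z)=\sum_{n\ge0}\ell_n^6\;\#\{x\in E_n:\ |x-z|\le6\ell_n\}\,,\qquad\EE\,\vartheta(z)\le\sum_{n\ge0}\ell_n^6(13\ell_n)^4(C\delta)^{2^n}=o(1)\,.
\end{equation}
For a plaquette, $\vartheta(p)$ means the value at its root.

\subsection{Removing the Vortices}
\label{sec:repair}

Apply Eq.~\eqref{eq:levels} to the set $E^{\rm tw}\subset E$ of roots of twisted plaquettes, which depends only on $c$. We construct fields $c=c^{(0)},c^{(1)},\dots,c^{(n_*)}$ such that every twisted plaquette of $c^{(n)}$ has its root in $E^{\rm tw}_n$.

\smallskip
Suppose that $c^{(n)}$ is given and $x\in E_n^{\rm tw}\setminus E_{n+1}^{\rm tw}$. The plaquettes on the boundary of the hole of $x$ have roots at distance exactly $2\ell_n$ from $x$, so they are flat. This boundary is a 3-sphere and is simply connected. We can therefore gauge the field to $1$ on it, even if $\Gamma$ is non-abelian. We extend the gauge to the interior by also making the field $1$ on each link $(z-\hat0,z)$ with $z$ an interior site. We then set all interior links to $1$ and transform back. The gauge used is unique up to a constant, so this operation is gauge covariant.

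\smallskip
All plaquettes lying in the hole are now flat, and no other plaquette contains an altered link. We repeat the operation for every site of level $n$ to obtain $c^{(n+1)}$. These sites fall into groups of diameter at most $\ell_n$, separated by more than $10\ell_n$. Different groups do not interact, and within a group we use the lexicographic order of relative positions. Thus $c^{(n)}$ is a gauge-covariant and translation-covariant function of $c$, with range at most $C\ell_n$.

\smallskip
We put $c^\flat=c^{(n_*)}$. The rule \eqref{eq:levels} is monotone, so $E_n^{\rm tw}\subset E_n$. On $\cG$, therefore, $c^\flat$ is flat and each hole used to construct it is contained in a hole of $E$. We can then choose a gauge in which $c^\flat=1$ on the box of radius $L/4$ around the origin, and we call this the \emph{flat gauge}. Within that box:
\begin{equation}\label{eq:outside}
\begin{gathered}
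\text{a plaquette that does not lie in $D$ is good and has $c=1$ on all four links,}\\
\text{and a cube that does not lie in $D$ is unmarked.}
\end{gathered}
\end{equation}

\subsection{Routing Flux Around the Holes}
\label{sec:detour}

We need two facts about ordinary, untwisted chains, which are proved in Appendix~\ref{app:detour}. In both, $\cG$ holds and the given chains are supported within distance $L/8$ of the origin. The new chains are supported well inside the box of the flat gauge.

\begin{itemize}
\item \underline{Electric detour}: Let $S_0$ be an $M^*$-valued 2-chain, $y_0$ a real 3-chain, and $\sigma_0=S_0+\partial y_0$. Take any family of clusters $K$ such that $\partial S_0$ vanishes on the links touching each $Q_K$. Then there are an $M^*$-valued $S$ and a real $y$, both vanishing on all cells that touch these clusters, with
\begin{equation}\label{eq:edetour}
\partial S=\partial S_0\,,\qquad\|S+\partial y-\sigma_0\|^2\le C\sum_p\vartheta(p)|\sigma_{0,p}|^2\,.
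\end{equation}
If $S_0=0$ then $S=0$.

\item \underline{Magnetic detour}: For any real 1-cochain $\alpha_0$ there is an $\alpha$, vanishing on all links that lie in $D$, with
\begin{equation}\label{eq:mdetour}
\|d\alpha-d\alpha_0\|^2\le C\sum_p\vartheta(p)|(d\alpha_0)_p|^2\,.
\end{equation}
\end{itemize}

\section{Wilson Lines}
\label{sec:wilson}

We now prove Eq.~\eqref{eq:main1}. Let $\zeta$ denote the discrete data: the field $c$, the label `good' or `bad' on each plaquette, and the marks. For fixed $c$, each term of Eq.~\eqref{eq:W} has the form $e^{i(j,a)}$. Let $\cD(\zeta)$ be the infimum of $\|S+By\|^2$, where $S$ is $M^*$-valued and supported on good plaquettes, $\partial_cS$ is one of these currents $j$, and $y$ is supported on unmarked good cubes. This quantity is gauge invariant. Eqs.~\eqref{eq:current} and \eqref{eq:lower} give
\begin{equation}\label{eq:Wlower}
\langle W_\lambda(\gamma)\rangle\ge\sum_\zeta\PP(\zeta)\,e^{-\cD(\zeta)/2\beta'}\,.
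\end{equation}
A long loop typically links some vortices, and then $\cD$ can be infinite. We deal with this by mapping typical configurations to ones in which the loop is clear, and bounding the cost of the map.

\smallskip
Choose a finitely supported $M^*$-valued $S_0$ with $\partial S_0=\lambda\gamma$. Since $\|\Pi S_0\|^2=|\lambda|^2\mathcal E(\gamma)$, there is a finitely supported $y_0$ such that $\sigma_0=S_0+\partial y_0$ obeys
\begin{equation}\label{eq:sigma0}
\|\sigma_0\|^2\le2|\lambda|^2\mathcal E(\gamma)\,.
\end{equation}
(If $\lambda\gamma=0$ as a chain, take $S_0=y_0=0$.) Let $\mathcal A\subset\cG$ be the event on which
\begin{equation}
\sum_{z\in\gamma}\vartheta(z)\le|\gamma|\qquad\text{and}\qquad\sum_p\vartheta(p)|\sigma_{0,p}|^2\le\|\sigma_0\|^2\,.
\end{equation}
By Eq.~\eqref{eq:theta} and Markov's inequality, $\PP(\mathcal A)\ge\frac12$ for small $\epsilon$ and large $L$.

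\smallskip
For $\zeta\in\mathcal A$, we define $\zeta'$ by \emph{erasing} each cluster $K$ whose box $Q_K$ contains a site of $\gamma$. This means that on the cells lying in $K$ we replace $c$ by $c^\flat$, label the plaquettes good, and remove the marks. The map $\zeta\mapsto\zeta'$ has three properties.

\begin{itemize}
\item \underline{Energy}: Work in the flat gauge. The configuration $\zeta'$ satisfies \eqref{eq:outside} with $D$ replaced by the remaining clusters, and it has $c=1$ along $\gamma$. So $\lambda\gamma$ is one of the currents $j$. Apply the electric detour to the remaining clusters. The resulting $S$ and $y$ are admissible in $\cD(\zeta')$, and the twisted and ordinary boundaries agree on them. Hence $\cD(\zeta')\le C\|\sigma_0\|^2$.

\item \underline{Weight}: Let $N$ be the union of $\gamma$ and the boxes of the erased clusters. It is a connected set of sites, and $|N|\le|\gamma|+C\sum_{z\in\gamma}\vartheta(z)\le C|\gamma|$. Compare the integrals over $a$ that define $\PP(\zeta)$ and $\PP(\zeta')$. Only plaquettes lying in $N$ change their weight. The old weight is at most $\sup w$, and the new one is at least $(1-\epsilon)\min K_b(\phi)>0$, where the minimum is over $\phi$ and $|b-\beta|\le\epsilon\beta$. Removing marks increases the probability, since $\delta_1\le\frac12$. Therefore $\PP(\zeta')\ge e^{-\tau_1|\gamma|}\PP(\zeta)$, with $\tau_1$ independent of $\gamma$, $\lambda$ and $L$.

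\item \underline{Multiplicity}: We can recover $\zeta$ from $\zeta'$ by specifying $N$ and the old data on the cells lying in $N$. There are at most $C^k$ connected sets of $k$ sites containing a given site. So each $\zeta'$ has at most $e^{C|\gamma|}$ preimages.
\end{itemize}

Keeping only the image of $\mathcal A$ in Eq.~\eqref{eq:Wlower}, we obtain
\begin{equation}
\langle W_\lambda(\gamma)\rangle\ge\tfrac12\,e^{-(\tau_1+C)|\gamma|}\,e^{-C\|\sigma_0\|^2/\beta}
\end{equation}
for all large $L$. Together with Eq.~\eqref{eq:sigma0}, this proves Eq.~\eqref{eq:main1}.

\section{The Massless Photon}
\label{sec:photon}

A perimeter law can also hold in a gapped Higgs phase, so we still have to find the photon. The field strength is not gauge invariant, and its values at different points must be transported to a common basepoint, as in Refs.~\cite{Alford,Jacobson}. Transport by $c$ would be disordered by the vortices over long distances, so we use $c^\flat$.

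\subsection{The Dressed Field Strength}

Fix a basepoint $*$. Let $c^\flat_{*p}$ be the holonomy of $c^\flat$ along the path from $*$ to the root of $p$ that runs through the four directions in order. Define
\begin{equation}\label{eq:dressed}
F^\flat(h)=\sum_{p\text{ good}}h_p\cdot c^\flat_{*p}F_p\,.
\end{equation}
A gauge transformation acts on this by a single global rotation $h\to gh$ with $g\in\Gamma$. On $\cG$, so does a change of basepoint within the box of the flat gauge. In the flat gauge reached by a transformation trivial at $*$, we have $F^\flat(h)=(\tilde h,F)$, where $\tilde h$ is $h$ restricted to good plaquettes.

\smallskip
To prove Eq.~\eqref{eq:main2}, choose finitely supported $\alpha_0$ and $y_0$ with
\begin{equation}
\|d\alpha_0-\Pi h\|\le\epsilon\|h\|\,,\qquad\|\partial y_0-(1-\Pi)h\|\le\epsilon\|h\|\,.
\end{equation}
On $\cG$, apply both detours to all clusters, with $S_0=0$. Put
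\begin{equation}
e_1=\|d\alpha-\Pi h\|^2\,,\qquad e_2=\|\partial y-(1-\Pi)h\|^2\,,
\end{equation}
with norms taken on $\ZZ^4$. Eqs.~\eqref{eq:theta}, \eqref{eq:edetour} and \eqref{eq:mdetour} give
\begin{equation}\label{eq:errors}
\EE\big[1_\cG\,(e_1+e_2)\big]\le o(1)\|h\|^2\,.
\end{equation}

\smallskip
By \eqref{eq:outside}, $d_c\alpha=d\alpha$, and this vanishes on bad plaquettes. Use $\alpha/((1+\epsilon)\sqrt\beta)$ in Eq.~\eqref{eq:upper}. Since $2(h,d\alpha)-\|d\alpha\|^2=\|\Pi h\|^2-e_1$, we get on $\cG$
\begin{equation}
\Phi(\sqrt\beta\,\tilde h)\le\min\Big\{1,\ \exp\Big(-\frac{\|\Pi h\|^2-e_1}{2(1+\epsilon)}\Big)\Big\}\,.
\end{equation}
Also by \eqref{eq:outside}, $y$ is supported on unmarked good cubes and $By=\partial y$. So $\tilde h-\partial y$ is admissible in Eq.~\eqref{eq:D}. Its squared norm is at most $\|h-\partial y\|^2=\|\Pi h\|^2+e_2$, and Eq.~\eqref{eq:lower} gives
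\begin{equation}
\Phi(\sqrt\beta\,\tilde h)\ge\EE_\omega\Big[1_\cG\exp\Big(-\frac{\|\Pi h\|^2+e_2}{2(1-25\epsilon)}\Big)\Big]\,.
\end{equation}
Now average both bounds over the background. The function $e^{-x}$ is 1-Lipschitz on $x\ge0$ and $\PP(\cG)\to1$, so Eq.~\eqref{eq:errors} yields Eq.~\eqref{eq:main2}.

\subsection{Absence of a Gap}

In the $O(2)$ theory a single photon is not gauge invariant, so we look for the exchange of a pair. Let $f\ge0$ be a smooth function on $\RR^4$ with $\int f^2=1$, supported in the Euclidean ball of radius $1/10$. Fix a unit vector $e\in\RR^r$ and a large even integer $R$. Let $h_t$ equal $R^{-2}f((x-t\hat0)/R)\,e$ on the $12$-plaquette with root $x$, and vanish on plaquettes of other orientations. Then $\|h_t\|\to1$ as $R\to\infty$.

\smallskip
Put $k_t=(h_0,\Pi h_t)$. The relevant entry of $\Pi$ is the Fourier multiplier $(\hat p_1^2+\hat p_2^2)/\hat p^2$, with $\hat p_i=2\sin(p_i/2)$. By the Riemann--Lebesgue lemma, $k_t\to0$ as $t\to\infty$ at fixed $R$. After rescaling by $R$, the multiplier converges boundedly to $(p_1^2+p_2^2)/p^2$. Away from the origin, the kernel of the latter is
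\begin{equation}
-(\partial_1^2+\partial_2^2)\frac1{4\pi^2x^2}=\frac{x^2-2x_1^2-2x_2^2}{\pi^2(x^2)^3}\,,\qquad x^2=\sum_ix_i^2\,.
\end{equation}
This is positive within Euclidean distance $1/5$ of $2\hat0$. So $k_{2R}$ converges as $R\to\infty$ to a number $k>0$ that depends only on $f$.

\smallskip
Consider the gauge-invariant operators
\begin{equation}
O_t=\frac1{|\Gamma|}\sum_{g\in\Gamma}\cos\big(\sqrt\beta\,F^\flat(gh_t)\big)\,,
\end{equation}
with basepoint $t\hat0$. On $\cG$ we may move both basepoints in $O_0O_t$ to the origin. Applying Eq.~\eqref{eq:main2} to $gh_0\pm g'h_t$ gives, for large $L$,
\begin{equation}
\langle O_0O_t\rangle=e^{-\|\Pi h_0\|^2}\,\frac1{|\Gamma|}\sum_{g\in\Gamma}\cosh\big((e\cdot ge)\,k_t\big)+o(1)\,.
\end{equation}
Every term of the sum is at least $1$, and the term $g=1$ is at least $1+k_t^2/2$. For each large $R$ we can therefore choose an even $t>2R$ such that, for all large $L$,
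\begin{equation}\label{eq:drop}
\langle O_0O_{2R}\rangle-\langle O_0O_t\rangle\ge\frac{k^2}{6|\Gamma|}-o(1)\ge\frac{k^2}{7|\Gamma|}\,.
\end{equation}
The last inequality is our final condition on $\epsilon_0$, and it does not involve $R$.

\smallskip
Next we make the operators strictly local. Let $n$ be the largest integer with $\ell_n\le\sqrt R$, and replace $c^\flat$ by $c^{(n)}$ in $O_t$. By Eq.~\eqref{eq:tail}, this changes $O_t$ with probability at most $CR^4\sum_{n'\ge n}\ell_{n'}^4(C\delta)^{2^{n'}}$, which tends to zero as $R\to\infty$, uniformly in $t$ and $L$. Then average over the variables $b_p,n_p$ at fixed $U$. This leaves the correlators unchanged, because the two operators involve those variables on disjoint sets of plaquettes.

\smallskip
The resulting operators $\hat O_t$ are translates of a single gauge-invariant function of $U$. It is bounded by $1$ and, for large $R$, supported within distance $R/2$ of its basepoint. In every infinite-volume state these operators obey Eq.~\eqref{eq:drop}, with the lower bound $k^2/(8|\Gamma|)$, for all large $R$.

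\smallskip
On the other hand, for $t\ge R$ we have $\langle\hat O_0\hat O_t\rangle=(\psi',\cT^{t-R}\psi)$. Here $\psi$ and $\psi'$ are the vectors defined by $\hat O_{R/2}$ and by the reflection of $\hat O_{-R/2}$, and both have norm at most $1$. Suppose that $H$ has no spectrum in $(0,m)$, and let $P_0$ project onto its kernel. Then for every even $t\ge2R$ the correlator is within $e^{-mR}$ of $(\psi',P_0\psi)$. The difference in Eq.~\eqref{eq:drop} is then at most $2e^{-mR}$, which is a contradiction for large $R$. This completes the proof of the Theorem.

\section{Consequences for the $O(2)$ Phase Diagram}
\label{sec:phases}

We now specialize to $O(2)$, with either the Villain or the Wilson weight on flat plaquettes.

\begin{itemize}
\item \underline{Large $\beta$ and $\kappa$}: The Theorem gives a Coulomb phase on a full quadrant $\beta\ge\beta_0$, $\kappa\ge\kappa_0$. In particular, the vortex tension needed in the normalization of Eq.~\eqref{eq:w} does not grow with $\beta$. This is the corner in which Ref.~\cite{Jacobson} places the gapless phase.

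\item \underline{The Wilson action}: The model of Ref.~\cite{SB} has weight $e^{\beta\cos\phi}$ on flat plaquettes and $e^{-\beta m_f}$ on twisted ones. In our normalization,
\begin{equation}
\kappa=\beta m_f+\log I_0(\beta)=(1+m_f)\beta-O(\log\beta)\,.
\end{equation}
The Theorem therefore applies at large $\beta$ for every $m_f>-1$. This is the whole range in which the identity is the unique maximum of the plaquette weight. The case $m_f=0$ is the standard one-parameter weight $\exp(\frac\beta2\mathrm{tr}\,U_p)$.

\item \underline{Small $\beta$}: Loops of odd charge $q$ obey an area law for every $\kappa$, by the center argument of Refs.~\cite{MP,Frohlich}. Multiply the links by independent central signs and condition on $U$. The signs then form a $\ZZ_2$ gauge theory with couplings $J_p=\frac12\log(w(U_p)/w(-U_p))$. These vanish on twisted plaquettes, and obey $|J_p|\le J(\beta)$ with $J(\beta)\to0$ as $\beta\to0$. By Ginibre's comparison inequality~\cite{Ginibre}, $|\langle W_q(\gamma)\rangle|$ is at most twice the $\ZZ_2$ Wilson loop at the uniform coupling $J(\beta)$. The latter has an area law for small $J$~\cite{OS}.
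\end{itemize}

For each fixed $\kappa\ge\kappa_0$, the string tension of $W_1$ is thus positive at small $\beta$ and identically zero at large $\beta$. It cannot be analytic in $\beta$, so the confinement transition persists in the presence of dynamical twist vortices.

\section{Summary and Discussion}
\label{sec:summary}

We have constructed a reflection-positive Villain action with dynamical twist vortices for all groups $U(1)^r\rtimes\Gamma$, and proved that it has a deconfined, gapless phase in four dimensions. The argument rests on the inequality \eqref{eq:lower}, which holds in an arbitrary vortex background, and on the quasi-local flat connection $c^\flat$.

\smallskip
The results have several limits. We used reflection positivity to obtain Eq.~\eqref{eq:sparse}, so the particular vortex action of Ref.~\cite{Jacobson}, with its site scalars and worldsheet hopping, is not covered. We also used the positivity of the flux representation. This excludes non-split extensions such as $Pin^-(2)$, where the extension cocycle introduces phases. For the same reason Eq.~\eqref{eq:main1} is restricted to the loops \eqref{eq:W}, which for $O(2)$ leaves out only the determinant line. Finally, Eq.~\eqref{eq:main2} has a small non-zero error at fixed coupling, so it does not identify an exact scaling limit or a renormalized charge.

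\smallskip
It would be interesting to treat the Higgs region, where the vortices proliferate. Another natural problem is to build the emergent non-invertible symmetry operators at finite $\kappa$, for which $c^\flat$ may supply the required parallel transport.

\appendix

\section{The Wilson Weight as a Mixture of Villain Weights}
\label{app:wilson}

Hartman and Watson~\cite{HW} proved that for each $\beta>0$ there is a probability measure $\eta_\beta$ on $(0,\infty)$ with
\begin{equation}
\int\eta_\beta(dt)\,e^{-m^2t/2}=\frac{I_m(\beta)}{I_0(\beta)}\qquad\text{for all }m\ge0\,.
\end{equation}
Let $\nu$ be the law of $b=1/t$. Comparing Fourier coefficients gives $e^{\beta\cos\phi}/I_0(\beta)=\int\nu(db)K_b(\phi)$. The last condition in Eq.~\eqref{eq:weak} is the standard bound $e^\beta/I_0(\beta)\le C_0\sqrt\beta$ for $\beta\ge1$.

\smallskip
Under the density proportional to $e^{\beta\cos\phi}$ on $(-\pi,\pi]$, the variable $\sqrt\beta\phi$ converges to a standard Gaussian as $\beta\to\infty$. So $I_m(\beta)/I_0(\beta)\to e^{-x^2/2}$ along integers $m$ with $m/\sqrt\beta\to x$. By monotonicity in $m$, the Laplace transform of $\beta t$ converges to that of the constant $1$. Hence $b/\beta\to1$ in probability, which gives the third condition in Eq.~\eqref{eq:weak} for large $\beta$.

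\section{Diluteness from Reflection Positivity}
\label{app:chess}

We use the chessboard estimate~\cite{FILS,Biskup}. For a measure on an even torus that is invariant and positive under all reflections in hyperplanes of sites, it states that events $\mathcal B_x$ attached to distinct unit hypercubes obey
\begin{equation}
\PP\Big(\bigcap_x\mathcal B_x\Big)\le\prod_x\PP(\mathcal B_x^{\rm all})^{1/L^4}\,.
\end{equation}
Here $\mathcal B_x^{\rm all}$ is the event that the reflected image of $\mathcal B_x$ occurs in every hypercube.

\smallskip
Let $\mathcal B$ be the event that a given plaquette is bad. By symmetry we may take it parallel to the $01$ plane. Then $\mathcal B^{\rm all}$ requires all $01$-plaquettes with given parities of $x_2$ and $x_3$ to be bad. Let $w_{\rm bad}$ be the part of $w$ coming from $g\ne1$ or from $|b-\beta|>\epsilon\beta$. Eq.~\eqref{eq:weak} gives
\begin{equation}
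\int_Gw\le1\,,\qquad\int_Gw_{\rm bad}\le\epsilon\,,\qquad w_{\rm bad}\le w\le C\beta^{r/2}\,.
\end{equation}
In the unnormalized weight of $\mathcal B^{\rm all}$, we use the last bound on the $3L^4$ spatial plaquettes and on the $3L^3$ temporal plaquettes of the final time step. The holonomies of the other temporal plaquettes are independent and Haar distributed, as one sees by changing variables from the spatial links one time slice at a time. The weight is therefore at most
\begin{equation}
(C\beta^{r/2})^{3L^4+3L^3}\,\epsilon^{(L-1)L^3/4}\,.
\end{equation}

\smallskip
To bound the partition function from below, we gauge all temporal links to the identity except in the final time step. We restrict the remaining $3L^4+L^3$ links to $c=1$ and $|a|\le\beta^{-1/2}$. Each plaquette then has $|\phi|\le4\beta^{-1/2}$, and so $w\ge C^{-1}\beta^{r/2}$. The partition function is thus at least
\begin{equation}
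(C^{-1}\beta^{r/2})^{6L^4}(C^{-1}\beta^{-r/2})^{3L^4+L^3}\,.
\end{equation}
The extensive powers of $\beta$ cancel in the ratio. For $L\ge\max(6,\log\beta)$ we find
\begin{equation}
\PP(\mathcal B^{\rm all})^{1/L^4}\le C\beta^{2r/L}\epsilon^{(L-1)/4L}\le C\epsilon^{1/5}\,.
\end{equation}
A site is the root of six plaquettes and four cubes. We sum over which of these cells is defective at each site of $X$, and use the independence of the marks. This gives Eq.~\eqref{eq:sparse} with $\delta=C\epsilon^{1/5}+4\delta_1$.

\section{Geometry of the Holes}
\label{app:holes}

To each $x\in E_n$ we attach a \emph{witness}, which is a subset of $E$. For $n=0$ it is $\{x\}$. For $x\in E_{n+1}$ it is the union of the stage-$n$ witnesses of $x$ and of a partner $y$ in Eq.~\eqref{eq:levels}. By induction, a stage-$n$ witness lies within distance $10\sum_{k<n}\ell_k<\ell_n/2$ of its site. The two halves of a witness are therefore disjoint, and a stage-$n$ witness has exactly $2^n$ sites.

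\smallskip
The number $N_n$ of possible witnesses for a given $x$ obeys $N_0=1$ and $N_{n+1}\le(21\ell_n)^4N_n^2$. Hence
\begin{equation}
2^{-n}\log N_n\le\sum_{k\ge0}2^{1-k}\log(21\ell_k)<\infty\,.
\end{equation}
A union bound and Eq.~\eqref{eq:sparse} now give Eq.~\eqref{eq:tail}.

\smallskip
For the size of the clusters, we add the holes in order of level. Assume that the clusters formed by levels below $n$ have diameter at most $10\ell_{n-1}=\ell_n/3$; for $n=0$ there are none. Let $x$ have level $n$. Every other site of level $n$ is either within $\ell_n$ of $x$ or farther than $10\ell_n$. The holes of the first kind lie within $3\ell_n$ of $x$. Together with the earlier clusters that meet or adjoin them, they lie within $3\ell_n+1+\ell_n/3\le5\ell_n$ of $x$. The holes of the second kind are farther than $8\ell_n$ from $x$ and cannot adjoin this set. So the cluster of $x$ at this stage lies in the box of radius $5\ell_n$ around $x$, which closes the induction.

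\section{Construction of the Detours}
\label{app:detour}

On a cubical box of side $\ell$, every closed cochain of positive degree has a primitive, obtained by summing along the coordinate directions in turn. Each entry of the primitive is a signed sum of at most $C\ell$ entries of the cochain. In particular, the primitive is $M^*$-valued if the cochain is, and its squared norm is at most $C\ell^6$ times that of the cochain.

\smallskip
The cells touching a box $Q_K$ are dual to the cells of a box in the dual lattice. The same statement therefore holds for 2-chains and 3-chains on the cells touching $Q_K$, with $\partial$ in place of $d$. Whenever the data vanish on a box we take the primitive to be zero. Supports then grow by at most $L/100+3$ in what follows.

\subsection{Electric Detour}

For each cluster $K$ in the family, both $S_0$ and $\sigma_0$ have zero boundary on the links touching $Q_K$. On the cells touching $Q_K$ we can therefore solve, in turn,
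\begin{equation}
\partial k_K=S_0\,,\qquad\partial\xi_K=\sigma_0\,,\qquad\partial f_K=y_0+k_K-\xi_K\,,
\end{equation}
with $k_K$ valued in $M^*$. The third equation is solvable because its right side has boundary $(\sigma_0-S_0)+S_0-\sigma_0=0$. Let $1_K$ restrict a chain to the cells touching $K$, and put
\begin{equation}
S=S_0-\sum_K\partial(1_Kk_K)\,,\qquad y=y_0+\sum_K1_K(k_K-\xi_K)-\sum_K\partial(1_Kf_K)\,.
\end{equation}
If a cell touches $K$, then every cell containing it touches $K$ and no other cluster. On such a cell only the terms labelled by $K$ contribute, and $1_K$ can be dropped from them. So $S$ and $y$ vanish there. Moreover $\partial S=\partial S_0$, and
\begin{equation}
S+\partial y-\sigma_0=-\partial\sum_K1_K\xi_K\,.
\end{equation}
The chains $1_K\xi_K$ have disjoint supports. If $n(K)$ is the highest level in $K$, it follows that
\begin{equation}
\|S+\partial y-\sigma_0\|^2\le24\sum_K\|\xi_K\|^2\le C\sum_K\ell_{n(K)}^6\sum_{p\text{ touching }Q_K}|\sigma_{0,p}|^2\le C\sum_p\vartheta(p)|\sigma_{0,p}|^2\,.
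\end{equation}
The last step uses the fact that different clusters have boxes with different centers. This is Eq.~\eqref{eq:edetour}.

\subsection{Magnetic Detour}

On the cells lying in $Q_K$, let $\xi_K$ be the primitive of $d\alpha_0$ described above, and solve $df_K=\alpha_0-\xi_K$. Now let $1_K$ restrict a cochain to the cells lying in $K$, and put
\begin{equation}
\alpha=\alpha_0-\sum_K1_K\xi_K-\sum_Kd(1_Kf_K)\,.
\end{equation}
A link lying in $D$ lies in a single cluster $K$, and on it $\alpha=\alpha_0-\xi_K-df_K=0$. Since $d\alpha-d\alpha_0=-d\sum_K1_K\xi_K$, the same estimate as before gives Eq.~\eqref{eq:mdetour}.

\end{document}
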